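\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in, vmargin=1in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
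\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}

\title{Which groups are outer automorphism groups of polycyclic groups?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a group is the outer automorphism group of a polycyclic group if and only if it is the group of integer points of a linear algebraic group over $\Q$. The answer is the same for virtually polycyclic groups and for fundamental groups of closed infra-nilmanifolds. Baues and Grunewald showed that these outer automorphism groups are arithmetic, but a converse was available only up to finite index subgroups and virtually nilpotent kernels. We also show that some arithmetic groups do not occur: among the finite index subgroups of a Bianchi group that contain its center, only the congruence subgroups do.
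\end{abstract}

\section{Introduction}

A group is \emph{polycyclic} if it has a finite subnormal series with cyclic factors. The symmetries of such groups are closely tied to arithmetic. The basic example is $\Out(\Z^n)=\GL_n(\Z)$, and a theorem of Baues and Grunewald \cite{BG06} says that $\Out(\G)$ is an arithmetic group for every virtually polycyclic group $\G$. When $\G$ is torsion-free, $\Out(\G)$ is also the group of homotopy classes of self-equivalences of an aspherical space with fundamental group $\G$.

This leaves open the question of which arithmetic groups arise, and our purpose is to answer it. Call a group \emph{full arithmetic} if it is isomorphic to $\bH(\Z)=\bH\cap\GL_n(\Z)$ for some algebraic $\Q$-subgroup $\bH\leq\GL_n$. The group $\bH$ need not be connected or reductive.

\begin{maintheorem}\label{main}
The following conditions on a group $\Lambda$ are equivalent.
\begin{enumerate}[(i)]
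\item $\Lambda$ is full arithmetic.
\item $\Lambda\cong\Out(\G)$ for some virtually polycyclic group $\G$.
\item $\Lambda\cong\Out(\G)$ for some polycyclic group $\G$.
\item $\Lambda\cong\Out(\G)$, where $\G$ is the fundamental group of a closed infra-nilmanifold.
\end{enumerate}
In (iii) and (iv), one may take $\G$ to be centerless and virtually nilpotent of class at most $2$.
\end{maintheorem}

Earlier realization results for infinite arithmetic groups hold only up to an equivalence relation. Sullivan \cite[Theorem 10.3]{Su77} showed that the self-equivalence groups of simply connected finite complexes meet every commensurability class of arithmetic groups, where finite kernels are also ignored. Bryant and Groves \cite{BrG86} realized algebraic groups by the action of the automorphisms of a nilpotent Lie algebra on its abelianization. The statement closest to ours is in \cite[Section 1.4]{BG06}: the groups $\Out(\G)$ with $\G$ nilpotent reach every arithmetic group, provided one may pass to finite index subgroups and factor out finitely generated virtually nilpotent normal subgroups. That relation identifies every virtually nilpotent group with the trivial group, whereas Theorem~\ref{main} controls the isomorphism type.

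Exact realizations have been studied mainly for finite groups and crystallographic $\G$; see \cite[Problem 6]{Sz06}. Waldm\"uller \cite{Wa03} found a centerless Bieberbach group with no outer automorphisms. Lutowski \cite{Lu09} realized $\Z/3$ and the symmetric groups, and Lutowski and Szczepa\'nski \cite{LS15} gave centerless crystallographic groups without outer automorphisms in every dimension $n\geq2$.

Our construction develops an idea of Bregman and Fullarton \cite{BF15}. They choose a graph so that the outer automorphism group of its right-angled Artin group is a lattice extended by a finite group of inversions. Any matrix centralizing the inversions extends to an automorphism of this semidirect product, and they find general linear groups and level $2$ congruence subgroups inside the centralizer. We also use a graph to prescribe a centralizer, but we replace the lattice by a nilpotent group of class $2$. Its commutators impose enough equations to make the centralizer the product of a given $\bH(\Z)$ with a group of inversions. We then arrange that the centralizer accounts for all outer automorphisms, apart from some permutations. A final extension removes the permutations and the inversions. It requires crystallographic groups with a prescribed finite outer automorphism group, which we build as a preliminary step.

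For the implication (ii)$\Rightarrow$(i) we follow the plan of \cite{BG06}, keeping track of congruence conditions throughout. The conclusion is strictly stronger than arithmeticity, as our second theorem shows.

\begin{maintheorem}\label{bianchi}
Let $\cO$ be the ring of integers of an imaginary quadratic field, and let $\Lambda$ be a finite index subgroup of $\SL_2(\cO)$ containing $-1$. Then $\Lambda$ is the outer automorphism group of a virtually polycyclic group if and only if it is a congruence subgroup. In particular, there are arithmetic groups that are not of this form.
\end{maintheorem}

On the other hand, many familiar groups are full arithmetic.

\begin{maincorollary}\label{examples}
Conditions (iii) and (iv) of Theorem~\ref{main} hold for every finitely generated virtually nilpotent group, and for every finite index subgroup of $\SL_n(\Z)$ with $n\geq3$. Every arithmetic group has finite index in a group for which they hold.
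\end{maincorollary}

\textbf{A caveat.} We prove (iii) and (iv) by one construction with two different starting groups, so they produce different groups $\G$. For (iii) we start from a wallpaper group, and $\G$ has torsion. For (iv) we start from Waldm\"uller's group, and $\G$ is not solvable. That group was found with the aid of a computer; the equivalence of (i), (ii) and (iii) does not depend on it.

\textbf{Outline of the paper.} Section 2 collects what we need about congruence subgroups and crystallographic groups. Section 3 contains the proofs of Theorem~\ref{main} and Corollary~\ref{examples}, and Section 4 that of Theorem~\ref{bianchi}.

\section{Preliminaries}

We write $c_x$ for conjugation by $x$, and $h(\G)$ for the Hirsch length of $\G$. A \emph{lattice} is a finitely generated free abelian group, except when we speak of lattices in Lie groups. Boldface letters denote linear algebraic groups over $\Q$.

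\textbf{Congruence subgroups.} For $\bH\leq\GL_n$, let $\bH(m)$ be the kernel of reduction modulo $m$ on $\bH(\Z)$. A \emph{congruence subgroup} of $\bH$ is a subgroup of $\bH(\Q)$ containing some $\bH(m)$ with finite index. Equivalently, it is the intersection of $\bH(\Q)$ with a compact open subgroup of the finite adelic points, so the notion does not depend on the embedding. We use the following standard facts; see \cite[Chapters 4 and 7]{PR94} and \cite[Chapter 6]{Se83}.
\begin{enumerate}[({C}1)]
\item If $f\colon\bH\to\bH'$ is a $\Q$-homomorphism and $\Lambda,\Lambda'$ are congruence subgroups of $\bH,\bH'$, then $\Lambda\cap f^{-1}(\Lambda')$ is a congruence subgroup.
\item Arithmetic groups are finitely generated, and a surjective $\Q$-homomorphism carries arithmetic subgroups to arithmetic subgroups.
\item If $\bU$ is unipotent, every finitely generated Zariski dense subgroup $F\leq\bU(\Q)$ is a congruence subgroup. Moreover, $F^r\rtimes\Aut(F)$ is a congruence subgroup of $\bU^r\rtimes\Aut(\bU)$ for each $r$.
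\item If $\bU$ is a normal unipotent subgroup of $\bH$, the image in $\bH/\bU$ of a congruence subgroup is a congruence subgroup.
\end{enumerate}
The last fact holds because $\bH\cong\bU\times\bH/\bU$ as $\Q$-varieties and $\bU$ has strong approximation.

A subset of $\GL_n(\Z)$ is \emph{closed} if it is the zero set in $\GL_n(\Z)$ of a family of integer polynomials in the matrix entries. Thus the full arithmetic groups are those isomorphic to closed subgroups. The next lemma is a congruence version of a criterion for arithmeticity of finite extensions, as studied in \cite{GP99}.

\begin{lemma}\label{induce}
Let $\Lambda$ be a normal subgroup of finite index in a group $O$. Suppose that $\Lambda$ is a congruence subgroup of $\bH$, and that conjugation by each element of $O$ extends to a $\Q$-automorphism of $\bH$. Then $O$ is full arithmetic.
\end{lemma}

\begin{proof}
Embed $\bH$ in $\GL_n$ and choose $m$ with $\bH(m)\leq\Lambda$. The formula
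\[\sigma(x)=\begin{pmatrix}x&(x-1)/m\\0&1\end{pmatrix}\]
defines a faithful $\Q$-representation of $\bH$, and $\sigma(x)\in\GL_{2n}(\Z)$ exactly when $x\in\bH(m)$. Inducing from $\bH(m)$ gives a faithful representation $\tau\colon O\to\GL_{2nr}(\Z)$, where $r=[O:\bH(m)]$.

Let $t_1=1,t_2,\dots,t_r$ represent the left cosets of $\bH(m)$, and let $\alpha_i\in\Aut(\bH)$ extend $x\mapsto t_i^{-1}xt_i$, with $\alpha_1=\id$. The normal core of $\bH(m)$ in $O$ is $\Lambda_0=\bigcap_i\alpha_i^{-1}(\bH(m))$. On $\Lambda_0$, the map $\tau$ agrees with the closed embedding $\bigoplus_i\sigma\alpha_i$ of $\bH$, whose image meets $\GL_{2nr}(\Z)$ precisely in $\tau(\Lambda_0)$. So $\tau(\Lambda_0)$ is closed, and so is $\tau(O)$, which is a finite union of its translates.
\end{proof}

\textbf{Crystallographic groups.} A \emph{crystallographic group} $C$ is a finitely generated virtually abelian group with no non-trivial finite normal subgroup. Its Fitting subgroup $L_C$ is a self-centralizing lattice of finite index, and $C/L_C$ is its \emph{point group}. Let $\Irr(C)$ be the set of isomorphism classes of irreducible summands of the $\Q[C]$-module $L_C\otimes\Q$. The group $\Out(C)$ permutes $\Irr(C)$.

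Call a virtually polycyclic group \emph{reduced} if it has trivial center and no non-trivial finite normal subgroup. The following lemma combines the classical description of extensions with centerless kernel with a test for the kernel to be characteristic.

\begin{lemma}\label{pullback}
Let $C$ be a centerless crystallographic group and $\G$ a reduced group. Let $\rho\colon\G\to\Out(C)$ be a homomorphism such that every $\G$-orbit in $\Irr(C)$ has more than $h(\G)$ elements. Put
\begin{align*}
E&=\{(a,\gamma)\in\Aut(C)\times\G : \bar a=\rho(\gamma)\},\\
S(\rho)&=\{(\theta,\phi)\in\Out(C)\times\Aut(\G) : \rho\circ\phi=c_\theta\circ\rho\}.
\end{align*}
Then $E$ is a reduced group with normal subgroup $C$ and quotient $\G$, and $\Out(E)\cong S(\rho)/\G$, where $\G$ is embedded by $\gamma\mapsto(\rho(\gamma),c_\gamma)$.
\end{lemma}

\begin{proof}
The projection $\pi\colon E\to\G$ is onto and has kernel $\Inn(C)\cong C$. Since $C$ and $\G$ are reduced, so is $E$.

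Let $f\in\Aut(E)$. The subgroup $M=L_C\cap\ker(\pi f)$ is normal in $E$, and $L_C/M$ embeds in $\G$. The irreducible summands of $(L_C/M)\otimes\Q$ therefore form a $\G$-invariant subset of $\Irr(C)$ with at most $h(\G)$ elements. This subset must be empty. Hence $\pi f(C)$ is a finite normal subgroup of $\G$, and so is trivial. This shows that $C$ is characteristic in $E$.

Thus $f$ restricts to some $b\in\Aut(C)$ and induces some $\phi\in\Aut(\G)$. The first coordinate of an element of $E$ is its conjugation action on $C$, so $f(a,\gamma)=(bab^{-1},\phi(\gamma))$. Conversely, this formula defines an automorphism of $E$ exactly when $(\bar b,\phi)\in S(\rho)$. Dividing by $\Inn(E)$ gives the result.
\end{proof}

\textbf{Two starting groups.} Throughout, $B$ is one of the following two crystallographic groups. We write $L$ for its lattice, $d$ for the rank of $L$, and $G$ for its point group. In both cases $B$ is centerless, $\Out(B)=1$, and $B$ is not a direct product of two non-trivial groups. We also specify an absolutely irreducible $G$-lattice $Y$ such that
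\begin{equation}\label{Y}
(\operatorname{rank}Y)^3>d\qquad\text{and}\qquad(Y/mY)^G=0\ \text{ for all } m\geq1.
\end{equation}

The first group is the solvable group $B=\Z[\omega]\rtimes G$, where $\omega$ is a primitive cube root of unity and $G$ is the dihedral group of all $12$ linear symmetries of $\Z[\omega]$. Take $Y=L=\Z[\omega]$. A $G$-fixed vector in $L/mL$ is killed by $2$ and by $1-\omega$, hence by $3$, so it is zero. It follows that $L^G=0$ and $H^1(G;L)=0$. The normalizer of $G$ in $\GL(L)$ preserves the invariant quadratic form, which is unique up to scale, so it equals $G$. Hence $B$ is centerless and $\Out(B)=1$. It is directly indecomposable because $L\otimes\Q$ is irreducible.

The second is given by Waldm\"uller's theorem \cite{Wa03}: \emph{there is a torsion-free crystallographic group $B$ of dimension $141$, with point group the Mathieu group $M_{11}$, whose center and outer automorphism group are trivial.} A direct decomposition of $B$ would give one of the simple group $M_{11}$, so there is none. Take $Y=\Z^{11}/\Z(1,\dots,1)$, which is absolutely irreducible because the action on $11$ points is $2$-transitive. If $x\in(\Z/m)^{11}$ is fixed modulo constants, then $g\mapsto gx-x$ is a homomorphism $M_{11}\to\Z/m$. It vanishes, so $x$ is constant, and \eqref{Y} holds.

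Part (a) of the next lemma is a case of a result of Lutowski \cite{Lu09}.

\begin{lemma}\label{block}
\begin{enumerate}[(a)]
\item For a finite set $\Omega$, we have $\Aut(B^\Omega)=B^\Omega\rtimes\Sym(\Omega)$.
\item For $m\geq3$, the group $B/mL$ is centerless.
\item For each prime $p$ not dividing $|G|$, the group $B$ acts transitively on a set $\Sigma_p$ of size $p^d$ with self-normalizing point stabilizers.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B^\Omega=X\times X'$, then each of $X,X'$ is the centralizer of the other. Each is therefore the product of its intersections with the factors $B_\omega$. Since $B$ is indecomposable, $X$ is a product of some of these factors. So automorphisms permute the factors, and (a) follows.

We have $L^G=0$, and $H^1(G;L)=0$ because this group embeds in $\Out(B)$. Hence $(L/mL)^G=0$ for all $m$. For $m\geq3$ the group $G$ acts faithfully on $L/mL$, by Minkowski's lemma, which gives (b). For (c), the extension $B/pL$ splits, and a complement is self-normalizing because $(L/pL)^G=0$. Let $\Sigma_p$ be its coset space.
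\end{proof}

\section{Proof of Theorem A}

Conditions (iii) and (iv) each imply (ii). We first show that (i) implies (iii) and (iv), and then that (ii) implies (i).

We begin with the auxiliary groups needed for the last step of the construction. As in Frucht's theorem \cite{Fr39}, a finite group is recovered from its colored Cayley graph.

\begin{prop}\label{cayley}
For each non-trivial finite group $K$ there is a centerless crystallographic group $C_K$ such that $\Out(C_K)\cong K$, and this group acts freely on $\Irr(C_K)$. The group $C_K$ is torsion-free if $B$ is, and solvable if $B$ is.
\end{prop}

\begin{proof}
Let $P=\prod_{k\in K}B_k$ be a product of copies of $B$. Choose distinct primes $p$ and $q_s$, for $s\in K\setminus\{1\}$, all exceeding both $|G|$ and $h(P)$. For $k\in K$ and $s\neq1$, let $\Omega_{k,s}=\Sigma_p\times\Sigma_{q_s}$. Let $B_k$ act on the first coordinate, $B_{ks}$ on the second, and the remaining factors trivially. This is a transitive $P$-set with self-normalizing stabilizers. Let $\Omega$ be the disjoint union of the $\Omega_{k,s}$, and put
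\[C_K=B^\Omega\rtimes P.\]
This is the group $E$ of Lemma~\ref{pullback} for the action $\rho\colon P\to\Sym(\Omega)=\Out(B^\Omega)$. Each member of $\Irr(B^\Omega)$ belongs to a unique factor $B_\omega$, so the $P$-orbits in $\Irr(B^\Omega)$ have at least $p^d>h(P)$ elements, and the lemma applies.

By Lemma~\ref{block}(a), $\Out(C_K)$ is therefore the group of pairs $(\sigma,\tau)\in\Sym(\Omega)\times\Sym(K)$ with $\sigma(x\omega)=\tau(x)\sigma(\omega)$ for all $x\in P$ and $\omega\in\Omega$. Here $\tau$ acts on $P$ by permuting factors. The size of $\Omega_{k,s}$ determines $s$. Furthermore, $B_k$ is the only factor acting on $\Omega_{k,s}$ with orbits of size $p^d$, and $B_{ks}$ is the only one with orbits of size $q_s^d$. Hence $\sigma(\Omega_{k,s})=\Omega_{\tau(k),s}$ and $\tau(ks)=\tau(k)s$, so $\tau$ is a left translation of $K$. Each left translation has a partner $\sigma$. The partner is unique, since the orbits in $\Omega$ are pairwise non-isomorphic and have no non-trivial automorphisms. Thus $\Out(C_K)\cong K$.

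The subgroup $L^\Omega\times(L^K\cap\ker\rho)$ is abelian, normal and of finite index in $C_K$. So $L_{C_K}\otimes\Q$ is the direct sum of the modules $V_{k,s}=L^{\Omega_{k,s}}\otimes\Q$ and $V_k=L_{B_k}\otimes\Q$. The group $B^{\Omega_{k,s}}$ has no non-zero fixed vector in $V_{k,s}$ and acts trivially on the other summands. Likewise, $B_k$ has none in $V_k$ and acts trivially on $V_{k'}$ for $k'\neq k$. No two summands therefore share an irreducible constituent. Recording the index $k$ gives a $K$-equivariant map $\Irr(C_K)\to K$, so the action is free.
\end{proof}

\textbf{Labeled graphs.} A \emph{labeled graph} is a finite simplicial graph with non-empty vertex set $V$ and with each edge oriented, together with a non-zero lattice $U_v$ for each vertex $v$, and a sublattice $R_e\leq U_v\otimes U_w$ with torsion-free quotient for each edge $e=(v,w)$. We associate to it the group
\[\cC=\Big\{(g_v)\in\prod_{v\in V}\GL(U_v) : (g_v\otimes g_w)R_e=R_e\text{ for every edge }e=(v,w)\Big\}.\]
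It contains the group of \emph{inversions} $I=\{\pm1\}^V$. We write $\cC[m]$ for the subgroup on which every $g_v$ is the identity modulo $m$.

The next proof starts from Chevalley's description of an algebraic subgroup as the stabilizer of a space of polynomials.

\begin{prop}\label{encode}
For each closed subgroup $\Lambda\leq\GL_n(\Z)$ there is a labeled graph with $\cC=I\times\Lambda$ and $\cC[3]\leq\Lambda$.
\end{prop}

\begin{proof}
Let $W=W_0\oplus\dots\oplus W_\delta$ be the lattice of integer polynomials of degree at most $\delta$ on the space of $n\times n$ matrices, graded by degree. Let $J\leq W$ consist of those vanishing on $\Lambda$. Take $\delta\geq1$ so large that $\Lambda$ is the zero set of $J$ in $\GL_n(\Z)$. For integer matrices $a$ and $b$, put $(\ell_af)(x)=f(ax)$ and $(r_bf)(x)=f(xb)$. The map $b\mapsto r_b$ embeds $\GL_n(\Z)$ in $\GL(W)$.

Let $S_1,\dots,S_t$ be the following subspaces of $\End(W\otimes\Q)$:
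\begin{enumerate}[(1)]
\item for $a$ equal to twice the identity matrix or to a matrix unit, the line spanned by $\ell_a+n_a\,\id$, where $n_a\in\Z$ is chosen to make the trace non-zero;
\item the span $\mathcal D$ of the partial derivatives $\partial/\partial x_{ij}$;
\item the space of endomorphisms with image in $J\otimes\Q$.
\end{enumerate}
We claim that $g\in\GL(W)$ normalizes all the $S_j$ if and only if $g=\pm r_b$ with $b\in\Lambda$. These elements certainly do.

Suppose that $g$ normalizes every $S_j$. Comparing traces shows that $g$ commutes with the operators $\ell_a$ in (1). The first of them acts on $W_k$ by $2^k$, so $g$ preserves each $W_k$. After a change of sign, $g$ fixes $W_0$. On $W_1$ it is dual to an additive automorphism of the ring of integer matrices that commutes with left multiplication. Hence it agrees on $W_1$ with $r_b$ for some $b\in\GL_n(\Z)$.

The element $g'=gr_b^{-1}$ preserves degrees, normalizes $\mathcal D$, and is the identity on $W_0\oplus W_1$. A member of $\mathcal D$ is determined by its restriction to $W_1$, so $g'$ commutes with $\mathcal D$. Suppose that $k\geq2$ and that $g'$ is the identity on $W_{k-1}$. For $f\in W_k$, all partial derivatives of the homogeneous polynomial $g'f-f$ vanish, so $g'f=f$. By induction, $g=r_b$. Finally, (3) gives $r_bJ=J$. Hence $f(b)=(r_bf)(1)=0$ for all $f\in J$, and $b\in\Lambda$. This proves the claim.

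Take the complete bipartite graph on $\{v_0,\dots,v_t\}$ and $\{w_0,w_1\}$, with $U_{v_i}=W$ and $U_{w_j}=W^*$. For each edge, $U_{v_i}\otimes U_{w_j}=\End(W)$. Label $(v_i,w_1)$ by $S_i\cap\End(W)$ for $i\geq1$, and label every other edge by $\Z\,\id$. An edge $(v,w)$ labeled $\Z\,\id$ forces $g_w$ to be the inverse transpose of $\pm g_v$, and these edges form a connected spanning subgraph. So, modulo $I$, an element of $\cC$ is a single $g\in\GL(W)$ acting at every vertex. The remaining edges say that $g$ normalizes the $S_j$. By the claim, $\cC=I\cdot\Lambda$.

The group $\Lambda$ fixes the primitive vectors $1\in W$ and $(f\mapsto f(0))\in W^*$. Evaluating at these shows that the product $I\cdot\Lambda$ is direct, and that an element of $\cC[3]$ has trivial component in $I$.
\end{proof}

Our next task is to make $\cC$ the centralizer in a semidirect product. The nilpotent groups below are variants of those attached to graphs by Dani and Mainkar \cite{DM05}.

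Fix a labeled graph, and let $P=(B^3)^V$. For $v\in V$, let $Y_v=Y\otimes Y\otimes Y$, with $P$ acting through the three copies of $B$ indexed by $v$. For each vertex $v$ and edge $e=(v,w)$, define $P$-lattices
\[A_v=U_v\otimes Y_v,\qquad A_e=\big((U_v\otimes U_w)/R_e\big)\otimes Y_v\otimes Y_w,\]
and put $A=\bigoplus_vA_v$ and $A'=\bigoplus_eA_e$. Let $\beta\colon A\times A\to A'$ be the bilinear map for which the $e$-component of $\beta(a,b)$ is the image of $a_v\otimes b_w$. The rule
\[(a,z)(b,z')=(a+b,\ z+z'+\beta(a,b))\]
makes $N=A\times A'$ a torsion-free nilpotent group of class at most $2$, with $[N,N]=A'$. For an edge $e=(v,w)$, the commutator map $A_v\otimes A_w\to A'$ has kernel $R_e\otimes Y_v\otimes Y_w$.

The groups $P$ and $\cC$ act on $N$, and their actions commute. Set
\[\G_0=N\rtimes P.\]
As in \cite{BF15}, we regard $\cC$ as a subgroup of $\Aut(\G_0)$ by letting it fix $P$ pointwise.

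\begin{prop}\label{cent}
The group $\G_0$ is reduced, $N$ is characteristic in it, and $P$ has trivial centralizer in it. An automorphism of $\G_0$ that induces the identity on $\G_0/N$ is a product of conjugation by an element of $N$ with an element of $\cC$.
\end{prop}

\begin{proof}
The modules $Y_v$ and $Y_v\otimes Y_w$, for $v\neq w$, are absolutely irreducible and pairwise non-isomorphic over $\Q$. By \eqref{Y} their ranks exceed $d$, while the irreducible summands of $L_P\otimes\Q$ have dimension at most $d$. Hence
\begin{equation}\label{homs}
\operatorname{Hom}_P(L_P,A)=\operatorname{Hom}_P(L_P,A')=\operatorname{Hom}_P(A,A')=0.
\end{equation}

Let $M$ be one of the $A_v$ or $A_e$. As a module over a suitable factor $B$ of $P$, it is a sum of copies of $Y$. So $(M/mM)^P=0$ for all $m$. Consequently $M^P=0$ and $H^1(P;M)$ is torsion-free. The group $L_P$ acts trivially on $M$, and by \eqref{homs} every cocycle $P\to M$ vanishes on $L_P$. So $H^1(P;M)$ is also a torsion group. We conclude that
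\begin{equation}\label{h1}
H^0(P;M)=H^1(P;M)=0.
\end{equation}
Since $P$ is centerless, it has trivial centralizer in $\G_0$. As $N$ is torsion-free and $P$ is crystallographic, $\G_0$ is reduced.

The Fitting subgroup of $\G_0$ is $N\times L_P$, with abelianization $A\oplus L_P$. In the rationalization of this module, $A\otimes\Q$ is the sum of the irreducible submodules of dimension greater than $d$. Every automorphism of $\G_0$ therefore preserves $A$, and hence its preimage $N$.

Suppose that $\phi$ induces the identity on $\G_0/N$. By \eqref{h1}, applied to $A$ and then to $A'$, all complements to $N$ are conjugate under $N$. We may therefore assume that $\phi$ fixes $P$ pointwise, so that $\phi|_N$ commutes with $P$. By Schur's lemma, $\phi$ acts on $A$ as $\bigoplus_v g_v\otimes\id$ with $g_v\in\GL(U_v)$. It preserves the kernels of the commutator maps, so $g=(g_v)$ lies in $\cC$. The automorphism $g^{-1}\phi$ is trivial on $A$, and hence on $A'=[N,N]$. It is thus given by a $P$-homomorphism $A\to A'$, which is zero by \eqref{homs}.
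\end{proof}

The inversions of the vertices and some permutations of the factors of $P$ still survive in $\Out(\G_0)$. One more extension removes them.

\begin{prop}\label{cut}
Let $\Lambda$ be a subgroup of $\cC$ containing $\cC[m]$ for some $m$. Then $\Lambda\cong\Out(E)$ for a reduced group $E$ that is virtually nilpotent of class at most $2$. The group $E$ is torsion-free if $B$ is, and solvable if $B$ is.
\end{prop}

\begin{proof}
Replacing $m$ by a multiple, assume that $m\geq3$ and $m>h(\G_0)$. Put $\bar P=P/mL_P$, and consider the finite quotient
\[Q=(A/mA)\rtimes\bar P\]
of $\G_0$. By Lemma~\ref{block}(b) and the equality $(A/mA)^P=0$, the centralizer of $\bar P$ in $Q$ is trivial. The group $\cC$ acts on $Q$ with kernel $\cC[m]$, fixing $\bar P$ pointwise. Let
\[\Theta=Q\rtimes(\Lambda/\cC[m]),\]
and let $\rho$ be the composite $\G_0\to Q\leq\Theta=\Out(C_\Theta)$. By Proposition~\ref{cayley}, each $\G_0$-orbit in $\Irr(C_\Theta)$ has $|Q|>h(\G_0)$ elements. Lemma~\ref{pullback} gives a reduced extension $E$ of $\G_0$ by $C_\Theta$, with $\Out(E)\cong S(\rho)/\G_0$. It contains $C_\Theta\times\ker\rho$ with finite index, so it has all the stated properties apart from the value of $\Out(E)$.

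The pairs $(\bar\lambda,\lambda)$ with $\lambda\in\Lambda$ form a subgroup of $S(\rho)$ isomorphic to $\Lambda$. It meets $\G_0$ trivially, because $P$ has trivial centralizer in $\G_0$. It remains to show that every $(\theta,\phi)\in S(\rho)$ has this form modulo $\G_0$.

By Lemma~\ref{block}(a), we may assume that $\phi$ induces on $P=\G_0/N$ a permutation of the factors $B$. Conjugation by $\theta$ induces an inner automorphism of the quotient $\bar P$ of $Q$, so this permutation is trivial. By Proposition~\ref{cent}, we may further assume that $\phi=g\in\cC$. Write $\theta=q\bar\lambda$ with $q\in Q$ and $\lambda\in\Lambda$. Both $g$ and $\lambda$ fix $\bar P$ pointwise, so $q$ centralizes $\bar P$ and $q=1$. Now $g$ and $\lambda$ act in the same way on $Q$. Hence $g\in\lambda\,\cC[m]\subseteq\Lambda$ and $\theta=\bar g$.
\end{proof}

Propositions~\ref{encode} and~\ref{cut} realize any full arithmetic group as $\Out(E)$. With the first choice of $B$, the group $E$ is polycyclic. With the second it is finitely generated, torsion-free and virtually nilpotent, and so it is the fundamental group of a closed infra-nilmanifold \cite{De96}. Thus (i) implies (iii) and (iv).

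\textbf{Remark.} If the graph has a single vertex, then $\cC=\GL_n(\Z)$ and $E$ is virtually abelian. So every congruence subgroup contained in $\GL_n(\Z)$, including the level $2$ subgroup that appears in \cite{BF15}, is the outer automorphism group of the fundamental group of a closed flat manifold.

\textbf{The converse.} We turn to the implication (ii)$\Rightarrow$(i). The two successive quotients below, and the device of replacing a central torus by a unipotent group, come from \cite[Section 1.2]{BG06}.

Let a group $X$ act on a group $\Lambda$. We call $\Lambda$ an \emph{algebraic} $X$-group if it is a congruence subgroup of some $\bH$ and each element of $X$ acts as the restriction of a $\Q$-automorphism of $\bH$. We may always take $\Lambda$ to be Zariski dense in $\bH$. We call $\Lambda$ \emph{virtually algebraic} if it has an $X$-invariant algebraic subgroup of finite index.

If $\Lambda$ is algebraic, every congruence subgroup $\Lambda'\leq\Lambda$ contains an $X$-invariant congruence subgroup. Indeed, the $X$-translates of $\Lambda'$ are congruence subgroups of a fixed index in the finitely generated group $\Lambda$, so there are finitely many of them to intersect.

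\begin{lemma}\label{unip}
Let $\Lambda$ be an algebraic $X$-group, and let $D$ be an $X$-invariant normal subgroup consisting of unipotent elements. Then $\Lambda/D$ is virtually algebraic.
\end{lemma}

\begin{proof}
Take $\Lambda$ Zariski dense in $\bH$. The Zariski closure $\bU$ of $D$ is unipotent, normal and $X$-invariant. The group $D$ lies in the finitely generated nilpotent group $\Lambda\cap\bU$, so by (C3) it contains $\bH(m)\cap\bU$ for some $m$. Choose an $X$-invariant congruence subgroup $\Lambda'\leq\Lambda\cap\bH(m)$. Then $\Lambda'\cap D=\Lambda'\cap\bU$. Hence $\Lambda'D/D$ is isomorphic, as an $X$-group, to the image of $\Lambda'$ in $\bH/\bU$. This image is a congruence subgroup by (C4).
\end{proof}

\begin{lemma}\label{central}
Let $\Lambda$ be a virtually algebraic $X$-group on which a finite index subgroup of $X$ acts by inner automorphisms. If $D$ is an $X$-invariant central subgroup, then $\Lambda/D$ is virtually algebraic.
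\end{lemma}

\begin{proof}
The hypotheses pass to $X$-invariant subgroups of finite index. We may therefore assume that $\Lambda$ is algebraic and Zariski dense in a connected group $\bH$.

Let $\bT$ be the maximal torus of the center of $\bH$, and let $\bS$ be the largest quotient of $\bH$ that is a torus. The map $\bT\to\bS$ has finite kernel. Inner automorphisms act trivially on $\bS$, so $X$ acts on $\bS$ through a finite group. Apply Maschke's theorem to the joint action of $X$ and the Galois group on the rational cocharacters of $\bS$. It gives an $X$-invariant $\Q$-subtorus that is complementary, up to isogeny, to the image of $\bT$. Let $\bH_1$ be the identity component of its preimage in $\bH$. Then $\bH_1$ is $X$-invariant and $\bT\times\bH_1\to\bH$ is an isogeny. A central torus of $\bH_1$ lies in the finite group $\bT\cap\bH_1$, so the identity component of the center of $\bH_1$ is unipotent.

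Choose $X$-invariant congruence subgroups $T$ of $\bT$ and $\Lambda_1$ of $\bH_1$, both contained in $\Lambda$. Take them so small that $T$ is torsion-free and that $\Lambda_1$ meets the center of $\bH_1$ only in its identity component. Then $T\times\Lambda_1$ is a subgroup of $\Lambda$, of finite index by (C2).

The group $T$ is a lattice. Let $\mathbf V$ be the vector group with $\mathbf V(\Q)=T\otimes\Q$. The embedding in $\mathbf V\times\bH_1$ makes $T\times\Lambda_1$ an algebraic $X$-group in a new way. If $(t,x)\in T\times\Lambda_1$ lies in $D$, then $x$ is central in $\bH_1$, and hence unipotent. So $D\cap(T\times\Lambda_1)$ consists of unipotent elements of $\mathbf V\times\bH_1$, and Lemma~\ref{unip} applies.
\end{proof}

\begin{prop}\label{converse}
If $\G$ is virtually polycyclic, then $\Out(\G)$ is full arithmetic.
\end{prop}

\begin{proof}
Put $X=\Aut(\G)$. Choose a torsion-free subgroup $F$ of finite index in $\Fitt(\G)$ that is characteristic in $\G$. Let $A_F$ be the normal subgroup of $X$ acting trivially on $\G/F$. By \cite[Theorem 1.3]{BG06}, the automorphisms acting trivially on $\G/\Fitt(\G)$, together with $\Inn(\G)$, generate a finite index subgroup of $X$. Since $\G$ is finitely generated and $\Fitt(\G)/F$ is finite, $A_F\Inn(\G)$ also has finite index in $X$.

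We first show that $A_F$ is an algebraic $X$-group under conjugation. Let $\bF$ be the unipotent group given by the Mal'cev completion of $F$, and form
\[\G_\C=(\bF(\C)\rtimes\G)/\{(f,f^{-1}) : f\in F\},\]
an extension of $\G/F$ by $\bF(\C)$. Let $\bA$ be the group of automorphisms of $\G_\C$ that restrict to algebraic automorphisms of $\bF$ and induce the identity on $\G/F$. Fix generators $\gamma_1,\dots,\gamma_r$ of $\G$. The map
\[\phi\longmapsto\big(\gamma_1^{-1}\phi(\gamma_1),\dots,\gamma_r^{-1}\phi(\gamma_r);\ \phi|_{\bF}\big)\]
is an injective homomorphism $\bA\to\bF^r\rtimes\Aut(\bF)$. Its image consists of the points $(f_1,\dots,f_r;\alpha)$ such that $\alpha c_{\gamma_i}\alpha^{-1}=c_{\gamma_if_i}$ on $\bF$ for every $i$, and
\[w(\gamma_1f_1,\dots,\gamma_rf_r)=\alpha\big(w(\gamma_1,\dots,\gamma_r)\big)\]
for each relator $w$ of $\G/F$. These are polynomial equations over $\Q$, so $\bA$ is a $\Q$-group. We have $A_F=\bA\cap(F^r\rtimes\Aut(F))$, which is a congruence subgroup by (C1) and (C3). Each $\psi\in X$ extends to $\G_\C$. Writing $\psi^{-1}(\gamma_i)$ as a word in the generators shows that the coordinates of $\psi\phi\psi^{-1}$ are given by $\Q$-morphisms in those of $\phi$. So $X$ acts on $\bA$ by $\Q$-automorphisms, as required.

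Let $\Inn_F=\{c_f : f\in F\}$. This subgroup of $A_F$ is normal in $X$ and lies in the image of a $\Q$-homomorphism $\bF\to\bA$, so its elements are unipotent. By Lemma~\ref{unip}, the $X$-group $\Lambda=A_F/\Inn_F$ is virtually algebraic.

For $\phi\in A_F$ and $\gamma\in\G$ we have
\[\phi c_\gamma\phi^{-1}c_\gamma^{-1}=c_{\phi(\gamma)\gamma^{-1}}\in\Inn_F.\]
Thus $\Inn(\G)$ acts trivially on $\Lambda$. It follows that the finite index subgroup $A_F\Inn(\G)$ acts on $\Lambda$ by inner automorphisms, and that $D=(A_F\cap\Inn(\G))/\Inn_F$ is central in $\Lambda$. By Lemma~\ref{central}, $\Lambda/D$ is virtually algebraic. But $\Lambda/D$ is the image of $A_F$ in $\Out(\G)$, which has finite index. An $X$-invariant subgroup of it is normal in $\Out(\G)$, so Lemma~\ref{induce} completes the proof.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{examples}]
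A finitely generated virtually nilpotent group has a torsion-free nilpotent normal subgroup of finite index. That subgroup is a congruence subgroup of its Mal'cev completion by (C3), and its automorphisms extend to the completion. So Lemma~\ref{induce} applies. It also applies to finite index subgroups of $\SL_n(\Z)$ for $n\geq3$, since these are congruence subgroups \cite{BMS67}. Finally, an arithmetic subgroup of $\bH\leq\GL_n$ preserves a lattice in $\Q^n$. After a change of basis it has finite index in $\bH(\Z)$.
\end{proof}

\textbf{Remark.} The class $2$ in Theorem~\ref{main} cannot be lowered. If $\G$ is virtually abelian, then in the proof of Proposition~\ref{converse} the groups $\G/F$ and $D$ are finite. The quotient of $\bA$ by the image of $\bF$ is then the centralizer of a finite group in $\GL(F\otimes\Q)$, which is reductive. A virtually nilpotent arithmetic subgroup of a reductive group is virtually abelian, so $\Out(\G)$ cannot be the integral Heisenberg group.

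\section{Proof of Theorem B}

We need the strong rigidity theorem of Mostow, Prasad and Margulis in the following form \cite[Theorem 15.1.2]{Mo15}. \emph{Let $G'$ be a connected semisimple Lie group with trivial center and no compact factors. Any isomorphism from a lattice in $\PSL_2(\C)$ to a lattice in $G'$ extends to an isomorphism $\PSL_2(\C)\to G'$ of Lie groups.}

Let $\bG$ be the $\Q$-group obtained from $\SL_2$ over the given field by restriction of scalars. It is simply connected, and we may take $\bG(\Z)=\SL_2(\cO)$.

\begin{proof}[Proof of Theorem~\ref{bianchi}]
A congruence subgroup is full arithmetic by Lemma~\ref{induce}, so it occurs by Theorem~\ref{main}. Conversely, suppose that $\Lambda$ occurs. By Theorem~\ref{main} there is an isomorphism $\iota$ from $\Lambda$ to the integer points of a $\Q$-group, and we may take these points to be Zariski dense. Let $\bH$ be the identity component of that group, and put $\Lambda'=\iota^{-1}(\bH(\Z))$. This subgroup has finite index in $\Lambda$, and $\bH(\Z)$ is Zariski dense in $\bH$.

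Every solvable normal subgroup of $\Lambda'$ lies in $\{\pm1\}$, so the radical of $\bH$ has only finitely many integer points. It is therefore a central torus. By (C2), a finite index subgroup of $\bH(\Z)$ lies in $[\bH,\bH]$. Density now shows that $\bH$ is semisimple.

Let $G'$ be the quotient of the identity component of $\bH^{\ad}(\R)$ by its compact factors. A torsion-free normal subgroup $\Lambda''\leq\Lambda'$ of sufficiently large finite index embeds as a lattice in $G'$, and as a non-uniform lattice in $\PSL_2(\C)$. By strong rigidity, these embeddings correspond under an isomorphism $\PSL_2(\C)\to G'$.

By density, no $\Q$-simple factor of $\bH^{\ad}$ has compact real points. Since $G'$ is simple, $\bH^{\ad}$ is $\Q$-simple. Its arithmetic subgroups are non-uniform, so it is $\Q$-isotropic by Godement's criterion, and hence it has no compact real factors. The isomorphism $\PSL_2(\C)\to G'$ therefore comes from an $\R$-isomorphism $j\colon\bG^{\ad}\to\bH^{\ad}$. It is defined over $\Q$, because it sends the Zariski dense set of rational points given by $\Lambda''$ to rational points. Writing bars for images in the adjoint groups, we have
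\[j(\bar y)=\overline{\iota(y)}\]
for $y\in\Lambda''$. This identity extends to all $y\in\Lambda'$, since $\Lambda''$ is normal in $\Lambda'$ and its image has trivial centralizer in $\bH^{\ad}$.

As $\bG$ is simply connected, $j$ lifts to a $\Q$-isogeny $s\colon\bG\to\bH$. By (C1), there is an $m$ with $s(\bG(m))\leq\bH(\Z)$. Given $x\in\bG(m)$, write $s(x)=\iota(y)$ with $y\in\Lambda'$. Then $j(\bar x)=j(\bar y)$, so $x=\pm y\in\Lambda$. Thus $\Lambda$ contains $\bG(m)$ and is a congruence subgroup.

For the last assertion, Serre \cite{Ser70} proved that the congruence kernel of $\SL_2(\cO)$ is infinite. If every finite index subgroup containing $-1$ were a congruence subgroup, this kernel would lie in $\{\pm1\}$. So some such subgroup is not a congruence subgroup, and it is an arithmetic group that does not occur.
\end{proof}

\end{document}
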